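\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\QSTAB}{\mathrm{QSTAB}}
\newcommand{\HSTAB}{\mathrm{HSTAB}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\KG}{K\!G}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Complements of $h$-perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $h$-perfect if its stable set polytope is described by the non-negativity, clique and odd cycle inequalities. It was shown in [M.~Chudnovsky, L.~Cook, J.~Davies, S.~Oum and J.~Tan, Colouring t-perfect graphs, arXiv:2412.17735] that complements of $h$-perfect graphs are $\chi$-bounded by a quadratic function, and it was conjectured there that a linear function suffices.

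We prove this conjecture and show that the optimal function is $\lfloor\frac32x\rfloor$. More generally, if $r$ rounds of the Sherali--Adams procedure turn the clique relaxation of a graph into its stable set polytope, then its complement satisfies $\chi\le\frac{r+3}{2}\omega$. This coefficient is optimal up to a factor $O(\log^2r)$. For a single round of Chv\'atal--Gomory cuts, we show that no bounding function exists.
\end{abstract}

\section{Introduction}
\label{s:intro}

All our graphs are finite and simple. We write $\alpha(G)$ and $\omega(G)$ for the largest size of a stable set and of a clique of $G$, and $\chi(G)$ and $\theta(G)$ for the least number of stable sets and of cliques whose union is $V(G)$. The empty set counts as a clique and as a stable set. Following Gy\'arf\'as~\cite{Gy}, a class closed under induced subgraphs is \emph{$\chi$-bounded} by a function $f$ if its members satisfy $\chi\le f(\omega)$, and \emph{$\theta$-bounded} by $f$ if they satisfy $\theta\le f(\alpha)$. Complementation exchanges these two notions. An \emph{odd hole} is an induced cycle of odd length at least~5. Two subgraphs are \emph{anticomplete} if they are vertex-disjoint and no edge joins them.

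For $x\in\Rset^{V(G)}$ and $A\subseteq V(G)$, put $x(A)=\sum_{v\in A}x_v$. The polytope $\STAB(G)$ is the convex hull of the incidence vectors of the stable sets of $G$. Its \emph{clique relaxation} $\QSTAB(G)$ consists of the vectors $x\ge0$ with $x(K)\le1$ for every clique $K$. We denote by $\HSTAB(G)$ the set of those $x\in\QSTAB(G)$ that also satisfy
\[
x(C)\le\frac{|C|-1}{2}\qquad\text{for the vertex set $C$ of every odd hole.}
\]
The same inequality then holds for all odd cycles. A graph $G$ is \emph{$h$-perfect} if $\STAB(G)=\HSTAB(G)$. The $h$-perfect graphs with no $K_4$ are the \emph{$t$-perfect} graphs; see \cite{Ch75,SU} and \cite[Chapter~68]{Sch}.

\begin{theorem}[Lov\'asz \cite{Lo72}, Fulkerson \cite{Fu}, Chv\'atal \cite{Ch75}]
\label{th:perfect}
We have $\STAB(G)=\QSTAB(G)$ if and only if $G$ is perfect, and this holds if and only if $\theta(H)=\alpha(H)$ for every induced subgraph $H$ of $G$.
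\end{theorem}

Our subject is what remains of the equality $\theta=\alpha$ when more inequalities are needed to describe $\STAB(G)$. Chudnovsky, Cook, Davies, Oum and Tan~\cite{CCDOT} proved that $h$-perfect graphs satisfy $\chi\le\omega+199050$. As they observe, a theorem of Scott and Seymour~\cite{SS} then gives a doubly exponential $\theta$-bounding function. They improved this to a quadratic function \cite[Theorem~6.3]{CCDOT} and proposed the following.

\begin{conjecture}[{\cite[Conjecture~6.4]{CCDOT}}]
\label{conj:main}
Complements of $h$-perfect graphs are $\chi$-bounded by a linear function.
\end{conjecture}

Linear bounds were known in two weaker forms. Gerke and McDiarmid~\cite{GM} computed the imperfection ratio of $h$-perfect graphs, and their result bounds the \emph{fractional} clique cover number by $\frac54\alpha$. Gy\'arf\'as, Li, Machado, Seb\H{o}, Thomass\'e and Trotignon~\cite{GLMSTT} proved that $\theta\le\frac85\alpha$ whenever every induced subgraph has a stable set containing a third of its vertices. This applies to $t$-perfect graphs.

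In Section~\ref{s:hperfect}, we prove Conjecture~\ref{conj:main} with the optimal function $\lfloor\frac32x\rfloor$ (Theorem~\ref{th:threehalves}). We deduce it from the finer inequality
\[
\theta(G)\le\tfrac54\alpha(G)+\tfrac12q(G),
\]
where $q(G)$ is the largest number of pairwise anticomplete odd holes of $G$ (Theorem~\ref{th:main}). The main idea comes from~\cite{GLMSTT}: Gallai's theorem on critical graphs turns a lower bound on the stability ratio $\alpha(H)/|V(H)|$ of the induced subgraphs $H$ into an upper bound on $\theta$. Since $h$-perfect graphs may have large cliques, no such lower bound holds for all $H$. We show that it is needed only for those $H$ in which no clique meets all maximum stable sets, and that for these it can be read off the polytope.

\medskip

The odd cycle inequalities are produced by the first round of the Sherali--Adams procedure~\cite{SA,LS}. In Section~\ref{s:sa}, we allow any fixed number $r$ of rounds, starting from the clique relaxation. The graphs for which this gives the stable set polytope are $\theta$-bounded by $\frac{r+3}{2}x$ (Theorem~\ref{th:sa}). For $r=1$, this is a second proof of Conjecture~\ref{conj:main}, with a larger class and a weaker constant.

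\medskip

The odd cycle inequalities are also Chv\'atal--Gomory cuts. In Section~\ref{s:cg}, we show that the graphs for which one round of these cuts suffices are not $\theta$-bounded (Theorem~\ref{th:cg}). As in~\cite{GLMSTT}, the examples come from Kneser graphs. They also show that a fractional bound such as that of~\cite{GM} does not by itself bound $\theta$.

\medskip

The bound $\frac32\alpha$ would be immediate if every $h$-perfect graph had a cover by cliques and odd cycles of total cost $\alpha$, where a clique costs $1$ and a cycle of length $2s+1$ costs $s$. As far as we know, the existence of such a cover is open even for $t$-perfect graphs; it is the question of strong $t$-perfection \cite[Chapter~68]{Sch}. Our proofs avoid this question and do not answer it.

\section{The optimal bounding function for $h$-perfect graphs}
\label{s:hperfect}

The proof of Conjecture~\ref{conj:main} gives more when short odd holes are absent. For an integer $\ell\ge2$, let $\cH_\ell$ be the class of $h$-perfect graphs with no odd hole of length less than $2\ell+1$. Thus $\cH_2$ is the class of all $h$-perfect graphs.

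\begin{theorem}
\label{th:main}
Every graph $G$ in $\cH_\ell$ satisfies
\[
\theta(G)\le\Bigl(1+\frac1{2\ell}\Bigr)\alpha(G)+\frac{q(G)}2\le\Bigl(1+\frac1\ell\Bigr)\alpha(G).
\]
For every integer $x\ge0$, some graph in $\cH_\ell$ has $\alpha=x$ and $\theta=\lfloor(1+\frac1\ell)x\rfloor$.
\end{theorem}

We begin with the examples. Odd cycles are $h$-perfect (see \cite[Chapter~68]{Sch}). So is a disjoint union of $h$-perfect graphs, because both $\STAB$ and $\HSTAB$ of a disjoint union are the products of the corresponding polytopes of its parts. Write $x=a\ell+b$ with $0\le b<\ell$, and take $a$ disjoint cycles of length $2\ell+1$ together with $b$ isolated vertices. This graph is in $\cH_\ell$, and it has $\alpha=x$ and $\theta=a(\ell+1)+b=\lfloor(1+\frac1\ell)x\rfloor$.

\medskip

For the upper bound we need a theorem of Gallai and three lemmas. A graph $G$ is called \emph{$\theta$-critical} if deleting any one vertex lowers $\theta(G)$.

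\begin{theorem}[Gallai \cite{Ga}; see also \cite{St}]
\label{th:gallai}
Every connected $\theta$-critical graph $G$ satisfies $\theta(G)\le(|V(G)|+1)/2$.
\end{theorem}

Call a non-empty graph \emph{loose} if each of its cliques is disjoint from some maximum stable set. Lemma~4.2 of~\cite{GLMSTT} bounds $\theta(G)-\alpha(G)$ by the maximum of $|V(H)|-2\alpha(H)$ over all induced subgraphs $H$. In the following variant only loose subgraphs occur, so that large cliques do no harm. Its proof uses graphs that are minimal with respect to $\theta-\alpha$, which were studied by Gy\'arf\'as, Seb\H{o} and Trotignon~\cite{GST}.

\begin{lemma}
\label{l:gap}
Every graph $G$ has pairwise anticomplete loose induced subgraphs $H_1,\dots,H_t$, possibly with $t=0$, such that
\[
\theta(G)-\alpha(G)\le\sum_{i=1}^t\left(\frac{|V(H_i)|+1}{2}-\alpha(H_i)\right).
\]
\end{lemma}

\begin{proof}
Put $\gamma=\theta-\alpha$. This parameter is additive over connected components. Among the induced subgraphs $H$ of $G$ with $\gamma(H)\ge\gamma(G)$, the empty one included, choose one with fewest vertices. Let $H_1,\dots,H_t$ be its components.

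Let $K$ be a non-empty clique of $H_i$. By the choice of $H$ we have $\gamma(H-K)<\gamma(H)$, and hence $\gamma(H_i-K)\le\gamma(H_i)-1$. On the other hand,
\[
\theta(H_i-K)\ge\theta(H_i)-1\qquad\text{and}\qquad\alpha(H_i-K)\le\alpha(H_i).
\]
So both of these inequalities are equalities. The second equality says that $H_i$ is loose. The first, applied to cliques of size one, says that $H_i$ is $\theta$-critical. Theorem~\ref{th:gallai} now gives $\gamma(H_i)\le(|V(H_i)|+1)/2-\alpha(H_i)$, and we sum over~$i$.
\end{proof}

The next fact is well known.

\begin{lemma}
\label{l:hereditary}
The class $\cH_\ell$ is closed under taking induced subgraphs.
\end{lemma}

\begin{proof}
Let $H$ be an induced subgraph of $G\in\cH_\ell$. Take $x\in\HSTAB(H)$ and extend it to $V(G)$ by zeros. The clique inequalities of $G$ hold. If an odd hole $C$ of $G$ has a vertex $v$ outside $H$, then $C-v$ is covered by $(|C|-1)/2$ edges, so the inequality of $C$ holds as well. Hence $x\in\HSTAB(G)=\STAB(G)$. A convex combination of stable sets that is equal to $x$ uses only vertices of $H$, so $x\in\STAB(H)$.
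\end{proof}

We can now bound the stability ratio of loose graphs.

\begin{lemma}
\label{l:ratio}
If $H\in\cH_\ell$ is loose, then $H$ contains an odd hole and
\[
|V(H)|\le\Bigl(2+\frac1\ell\Bigr)\alpha(H).
\]
\end{lemma}

\begin{proof}
Let $z$ be the average of the incidence vectors of the maximum stable sets of $H$. Then $z\in\STAB(H)$ and $z(V(H))=\alpha(H)$. Since $H$ is loose, $z(K)<1$ for every clique $K$.

Call a real number $c\ge0$ \emph{admissible} if $c|C|\le(|C|-1)/2$ for every odd hole $C$ of $H$. For such a $c$ and for $0<\varepsilon<1$, define $x$ by
\[
x_v=(1-\varepsilon)z_v+\varepsilon c\qquad(v\in V(H)).
\]
This vector is non-negative. It satisfies the odd hole inequalities, being a convex combination of two vectors that do. If $\varepsilon$ is small enough, it also satisfies the clique inequalities, because these are strict at $z$. Therefore $x\in\HSTAB(H)=\STAB(H)$, and
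\[
(1-\varepsilon)\alpha(H)+\varepsilon c|V(H)|=x(V(H))\le\alpha(H).
\]
So $c|V(H)|\le\alpha(H)$ for every admissible $c$.

If $H$ had no odd hole, every $c\ge0$ would be admissible, which is impossible since $H$ is non-empty. Finally, $c=\ell/(2\ell+1)$ is admissible, because all odd holes of $H$ have length at least $2\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G\in\cH_\ell$, and let $H_1,\dots,H_t$ be given by Lemma~\ref{l:gap}. By Lemmas~\ref{l:hereditary} and~\ref{l:ratio}, each $H_i$ contains an odd hole and satisfies
\[
\frac{|V(H_i)|+1}{2}-\alpha(H_i)\le\frac{\alpha(H_i)}{2\ell}+\frac12.
\]
Since the $H_i$ are pairwise anticomplete, $\sum_i\alpha(H_i)\le\alpha(G)$ and $t\le q(G)$. Hence
\[
\theta(G)-\alpha(G)\le\frac{\alpha(G)}{2\ell}+\frac{q(G)}2,
\]
which is the first inequality. Every odd hole of $G$ has a stable set of size $\ell$, so $\ell\,q(G)\le\alpha(G)$. This gives the second inequality.
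\end{proof}

The case $\ell=2$ settles Conjecture~\ref{conj:main} and identifies the extremal graphs.

\begin{theorem}
\label{th:threehalves}
Complements of $h$-perfect graphs satisfy $\chi\le\lfloor\frac32\omega\rfloor$, and this bound is attained for every value of $\omega$. An $h$-perfect graph $G$ has $\theta(G)=\frac32\alpha(G)$ if and only if it contains $\alpha(G)/2$ pairwise anticomplete holes of length~$5$.
\end{theorem}

\begin{proof}
The first sentence is Theorem~\ref{th:main} read in the complement. If $\theta(G)=\frac32\alpha(G)$, then both inequalities of that theorem are tight, so $G$ has $\alpha(G)/2$ pairwise anticomplete odd holes. None of them has a stable set of size~3, since otherwise their union would have a stable set larger than $\alpha(G)$. So all of them have length~5. Conversely, $\alpha(G)/2$ pairwise anticomplete holes of length~5 already require $\frac32\alpha(G)$ cliques.
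\end{proof}

Theorem~\ref{th:main} also has a weighted form, in which the additive term does not depend on the weights. Given non-negative integers $w_v$ for $v\in V(G)$, let $\alpha_w(G)$ be the largest weight of a stable set. Let $\theta_w(G)$ be the least number of cliques, with repetitions allowed, that cover each vertex $v$ at least $w_v$ times.

\begin{theorem}
\label{th:weighted}
If $G$ is $h$-perfect, then for all non-negative integer weights $w$,
\[
\theta_w(G)\le\min\left\{\tfrac32\alpha_w(G),\ \tfrac54\alpha_w(G)+\tfrac12q(G)\right\}.
\]
\end{theorem}

\begin{proof}
We first check that adding a non-adjacent twin $v'$ of a vertex $v$ preserves $h$-perfection. Let $G'$ be the new graph and let $x\in\HSTAB(G')$. By symmetry we may assume that $x_{v'}\le x_v$. The restriction of $x$ to $V(G)$ lies in $\HSTAB(G)=\STAB(G)$, so there is a random stable set $S$ of $G$ that contains each vertex $u$ with probability $x_u$. Whenever $v\in S$, add $v'$ to $S$ with probability $x_{v'}/x_v$. The resulting random stable set shows that $x\in\STAB(G')$.

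Let $G^w$ be obtained from $G$ by replacing each vertex $v$ with a stable set of $w_v$ copies of $v$. By the previous paragraph and Lemma~\ref{l:hereditary}, $G^w$ is $h$-perfect. Clearly $\alpha(G^w)=\alpha_w(G)$ and $\theta(G^w)=\theta_w(G)$. Two copies of the same vertex have the same neighbours, so they lie neither on a common odd hole nor on two anticomplete holes. Hence $q(G^w)\le q(G)$, and it remains to apply Theorem~\ref{th:main} to $G^w$.
\end{proof}

The second bound is tight for $q$ disjoint pentagons whose vertices all have the same odd weight $s$, since then $\alpha_w=2sq$ and $\theta_w\ge q(5s+1)/2$.

\section{A linear bounding function for each Sherali--Adams level}
\label{s:sa}

We recall the relaxations of Sherali and Adams~\cite{SA}, applied to $\QSTAB(G)$. We work with real functions defined on the subsets $S$ of $V(G)$. Let $X_v$ be the function equal to $1$ if $v\in S$ and to $0$ otherwise. For an integer $r\ge0$, a \emph{test function of order $r$} is a product
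\begin{equation}
\label{eq:test}
g\cdot\prod_{i\in I}X_i\cdot\prod_{j\in J}(1-X_j),
\end{equation}
where $I$ and $J$ are disjoint sets of vertices with $|I|+|J|\le r$, and $g$ is either $X_v$ for a vertex $v$ or $1-\sum_{v\in K}X_v$ for a clique $K$. Test functions are non-negative on stable sets. A vector $x$ belongs to $\SA_r(G)$ if there is a linear functional $L$ on the space of all functions such that $L(1)=1$, $L(X_v)=x_v$ for all $v$, and $L(P)\ge0$ for every test function $P$ of order $r$. We say that $G$ has \emph{level at most $r$} if $\SA_r(G)=\STAB(G)$.

We have $\SA_0(G)=\QSTAB(G)$, so the graphs of level $0$ are the perfect graphs. By a theorem of Lov\'asz and Schrijver~\cite{LS}, the odd cycle inequalities hold on $\SA_1(G)$. Hence $h$-perfect graphs have level at most~$1$. It is also standard that $G$ has level at most $r$ if it can be made perfect by deleting at most $r$ vertices. Indeed, conditioning $L$ on these vertices writes a point of $\SA_r(G)$ as a convex combination of points of $\QSTAB(G)$ that are integral on them, and such points lie in $\STAB(G)$ by Theorem~\ref{th:perfect}. In particular, odd wheels and complements of odd holes have level at most~$1$.

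\begin{theorem}
\label{th:sa}
If $G$ has level at most $r$, then $V(G)$ is the union of at most $\alpha(G)$ cliques and a set of at most $r\alpha(G)$ vertices. Moreover,
\[
\theta(G)\le\frac{r+3}{2}\,\alpha(G).
\]
\end{theorem}

\begin{proof}
We first note that an induced subgraph $H$ of $G$ also has level at most $r$. Let $x\in\SA_r(H)$, with functional $L$. The restriction of a test function of $G$ to the subsets of $V(H)$ is either zero or a test function of $H$ of the same order. Composing $L$ with this restriction shows that $x$, extended by zeros, lies in $\SA_r(G)=\STAB(G)$. So $x\in\STAB(H)$.

We claim that every non-empty graph $H$ of level at most $r$ has a clique $K$ and a set $J$ of at most $r$ vertices such that $K\cup J$ meets all maximum stable sets. Suppose not. Let $S_1,\dots,S_m$ be the maximum stable sets of $H$, and define
\[
L(f)=\Bigl(1+\frac1m\Bigr)\cdot\frac1m\sum_{i=1}^mf(S_i)-\frac1mf(\emptyset).
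\]
Then $L(1)=1$. Let $P$ be a test function as in~\eqref{eq:test}. If $P(\emptyset)=0$, then $L(P)\ge0$, because $P$ is non-negative on stable sets. Otherwise $I$ is empty, $g$ comes from a clique $K$, and $P(\emptyset)=1$. By assumption some $S_i$ avoids $K\cup J$, and then $P(S_i)=1$. So $L(P)\ge(1+\frac1m)\frac1m-\frac1m>0$. It follows that the vector $x$ given by $x_v=L(X_v)$ lies in $\SA_r(H)=\STAB(H)$. But $x(V(H))=(1+\frac1m)\alpha(H)>\alpha(H)$, a contradiction. This proves the claim.

Apply the claim to $G$, delete $K\cup J$, and repeat until no vertex is left. Each step lowers the stability number, so there are at most $\alpha(G)$ steps. The cliques $K$ and the union $U$ of the sets $J$ give the required cover of $V(G)$.

Finally, take a maximal matching of $G[U]$. The vertices of $U$ that it misses form a stable set, say of size $s\le\alpha(G)$. The edges of the matching and these $s$ vertices cover $U$ with $(|U|+s)/2\le\frac{r+1}2\alpha(G)$ cliques. Together with the cliques $K$, this gives the bound on $\theta(G)$.
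\end{proof}

The set $\SA_r(G)$ is contained in the result of applying the Lov\'asz--Schrijver operator $N$ to $\QSTAB(G)$ $r$ times (see~\cite{La}). So Theorem~\ref{th:sa} holds for that hierarchy as well.

The dependence on $r$ is close to optimal. For $r\ge3$, Erd\H{o}s~\cite{Er} showed that there is a graph $G$ on $r$ vertices with $\alpha(G),\omega(G)\le2\log_2r$. This graph has level at most $r$, and
\[
\frac{\theta(G)}{\alpha(G)}\ge\frac{r}{\omega(G)\,\alpha(G)}\ge\frac{r}{4(\log_2r)^2}.
\]

For $r=1$, Theorems~\ref{th:main} and~\ref{th:sa} place the optimal $\theta$-bounding function between $\lfloor\frac32x\rfloor$ and $2x$. The method of Section~\ref{s:hperfect} does not close this gap, since complements of long odd holes are loose and have an arbitrarily small stability ratio.

\begin{problem}
Does every graph of level at most $1$ satisfy $\theta\le\frac32\alpha$?
\end{problem}

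\section{Graphs of Chv\'atal rank one that are not $\theta$-bounded}
\label{s:cg}

The \emph{Chv\'atal closure} $P'$ of a polytope $P$ is the set of points that satisfy $a\cdot x\le\lfloor b\rfloor$ whenever $a$ is an integer vector and $a\cdot x\le b$ holds on $P$; see~\cite{Ch73}. Summing the edge inequalities along an odd hole $C$ gives $x(C)\le|C|/2$. Hence
\[
\STAB(G)\subseteq\QSTAB(G)'\subseteq\HSTAB(G),
\]
and every $h$-perfect graph satisfies $\QSTAB(G)'=\STAB(G)$. We show here that this last property does not imply any bound on $\theta$ in terms of $\alpha$.

We need the description of $\STAB(G)$ for $\alpha(G)\le2$, which is due to Cook (see~\cite{Sh}). We include a proof of the part that we use. A pair $(K,W)$ of disjoint vertex sets is a \emph{cone} if $K$ is a clique and every vertex of $K$ is adjacent to every vertex of $W$. Either set may be empty.

\begin{lemma}
\label{l:cook}
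Let $\alpha(G)\le2$. If a vector $x\ge0$ satisfies $2x(K)+x(W)\le2$ for every cone $(K,W)$ of $G$, then $x\in\STAB(G)$.
\end{lemma}

\begin{proof}
Suppose that $x\notin\STAB(G)$. Since subsets of stable sets are stable, $x$ is separated from $\STAB(G)$ by a vector $p\ge0$ with $p\cdot x>1$ and $p(S)\le1$ for all stable sets $S$. As $\alpha(G)\le2$, the conditions on $p$ other than $p\cdot x>1$ define the polytope
\[
\{p:\ 0\le p_v\le1\text{ for all }v,\quad p_u+p_v\le1\text{ for all distinct non-adjacent }u,v\}.
\]
All vertices of this polytope have coordinates in $\{0,\frac12,1\}$ (see~\cite{NT}), and we may take $p$ to be one of them. Put $K=\{v:p_v=1\}$ and $W=\{v:p_v=\frac12\}$. Then $(K,W)$ is a cone and $2x(K)+x(W)=2\,p\cdot x>2$, a contradiction.
\end{proof}

For positive integers $n$ and $k$, the \emph{Kneser graph} $\KG_{n,k}$ has the $n$-element subsets of $\{1,\dots,2n+k\}$ as its vertices, with an edge between any two disjoint ones. Let $G_{n,k}$ be its complement. The next lemma refines the double counting in \cite[Lemma~4.3]{GLMSTT}.

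\begin{lemma}
\label{l:kneser}
If $(K,W)$ is a cone of $G_{n,k}$ and $x\in\QSTAB(G_{n,k})$, then
\[
2x(K)+x(W)\le2+\frac kn.
\]
\end{lemma}

\begin{proof}
For $1\le i\le2n+k$, the set $K\cup\{v\in W:i\in v\}$ is a clique of $G_{n,k}$. Each vertex of $K$ lies in all $2n+k$ of these cliques, and each vertex of $W$ lies in exactly $n$ of them. Adding their inequalities, we obtain
\[
(2n+k)\,x(K)+n\,x(W)\le2n+k.
\]
We divide by $n$ and use $x(K)\ge0$.
\end{proof}

\begin{theorem}[Lov\'asz \cite{Lo78}]
\label{th:lovasz}
The chromatic number of $\KG_{n,k}$ is $k+2$.
\end{theorem}

\begin{theorem}
\label{th:cg}
Let $n>k\ge1$ and $G=G_{n,k}$. Then $\alpha(G)=2$ and $\theta(G)=k+2$, while
\[
\QSTAB(G)'=\STAB(G)\qquad\text{and}\qquad\QSTAB(G)\subseteq\Bigl(1+\frac k{2n}\Bigr)\STAB(G).
\]
\end{theorem}

\begin{proof}
Since $2n\le2n+k<3n$, the graph $\KG_{n,k}$ has an edge but no triangle, so $\alpha(G)=2$. Theorem~\ref{th:lovasz} gives $\theta(G)=k+2$.

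For every cone $(K,W)$, the inequality of Lemma~\ref{l:kneser} has integer coefficients on the left, and its right-hand side is less than~$3$. So $2x(K)+x(W)\le2$ holds on $\QSTAB(G)'$, and Lemma~\ref{l:cook} yields $\QSTAB(G)'=\STAB(G)$. In the same way, if $x\in\QSTAB(G)$, then Lemma~\ref{l:kneser} shows that $x/(1+\frac k{2n})$ satisfies the hypothesis of Lemma~\ref{l:cook}. This proves the last inclusion.
\end{proof}

When $n$ is much larger than $k$, the clique relaxation of $G_{n,k}$ is thus as close to its stable set polytope as we wish, and one round of cuts makes it exact. Yet $\theta(G_{n,k})=k+2$ is unbounded, and by Theorem~\ref{th:sa} the Sherali--Adams procedure needs at least $k-1$ rounds on this graph.

\end{document}
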